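\documentclass[11pt,oneside,reqno,letterpaper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, mathtools, amsthm, amssymb}
\usepackage{bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}

\title{A leave-one-out construction of the particle system\\ for the front of an epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}
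\maketitle

\begin{abstract}
We give a short proof of the well-posedness theorem of Fausti and S{\o}jmark for diffusions that are reflected, and may become infected, at a front driven by their own infections. The original proof restarts the system after each infection and concatenates the pieces. We instead define each individual's infection time from the epidemic among the other individuals, and check by a short induction over subsets that these times are consistent. Their conditional laws can then be read off from the definition. The argument uses the original assumptions and inputs, produces the same process, and gives pathwise uniqueness. It also shortens the proof of the compensated martingale property of the infected proportion.
\end{abstract}

\section{Introduction}\label{sect:intro}

This paper gives a simpler proof that the epidemic model of Fausti and S{\o}jmark \cite{FS22} is well posed. The model consists of $n$ real-valued diffusions above a common moving boundary. Contact with the boundary can infect a particle, and each infection moves the boundary further into the population.

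The prototype is elastic Brownian motion. One runs a reflected Brownian motion $X$ for all time and kills it at the time $\tau$ when $\gamma\ell$ reaches an independent standard exponential variable, where $\ell$ is the local time at the origin and $\gamma>0$. Because $X$ is built without looking at the exponential variable, the formula
\begin{equation}\label{eq:elastic}
\Prob(\tau>t\mid X)=\exp\{-\gamma\ell_t\}
\end{equation}
is immediate. Our aim is to build the interacting system so that its analogue of \eqref{eq:elastic} holds for the same reason.

\subsection{The epidemic model}

Write $[n]=\{1,\ldots,n\}$, and fix $a_0\in\R$, $\alpha>0$, and a probability density $\varrho$ on an interval $[0,\bar d]$. A vector of infection times $\theta\in[0,\infty]^n$ determines an \emph{infected proportion}, an \emph{advancing front}, and an \emph{index of contagiousness}, namely
\begin{equation}\label{eq:IAC}
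\begin{gathered}
I_t(\theta)=\frac1n\sum_{j=1}^n\one_{\{\theta^j\le t\}},\qquad
A_t(\theta)=a_0+\alpha\int_{t-\bar d}^t\varrho(t-s)I_s(\theta)\di s,\\
C_t(\theta)=\int_{t-\bar d}^t\varrho(t-s)\bigl(I_s(\theta)-I_{s-\bar d}(\theta)\bigr)\di s .
\end{gathered}
\end{equation}
Particle $X^i$ represents how well individual $i$ is shielded from the disease. It is reflected off the front, and is infected at rate $\gamma(t,C_t)$ per unit of its local time there. The difficulty is that the infection times produced in this way must be the ones inserted in \eqref{eq:IAC}.

The main theorem of \cite{FS22}, Theorem 2.3 there, constructs such a system, uniquely determined by its random inputs. It shows that each infection time $\tau^i$ satisfies a version of \eqref{eq:elastic}, with the local time and the rate taken from an \emph{auxiliary system} in which individual $i$ is immune.

\subsection{Connections to the original construction}

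The proof in \cite[Section 3 and Appendix A]{FS22} is chronological. It restarts the equations at each infection, with shifted coefficients, Brownian motions and fronts, after showing that only one particle is infected at that time. It then verifies that the concatenated integrals, fronts and local times are the right ones. This is done for a globally reflected system with one front per particle, for the true system, and for the auxiliary systems. The law of $\tau^i$ is found by comparing the constructions stage by stage.

We use induction on the set $S$ of individuals that can be infected. Let $\Phi^i(\theta)$ be the time at which particle $i$ is infected if it is exposed to the prescribed epidemic \eqref{eq:IAC}. Abbreviating $S\setminus\{i\}$ to $S\setminus i$, we define
\begin{equation}\label{eq:recursion}
\tau_S^i:=\Phi^i(\tau_{S\setminus i})\quad\text{for } i\in S,
\qquad
\tau_S^i:=\infty\quad\text{for } i\notin S .
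\end{equation}
This is the whole construction. The true system is the case $S=[n]$, and the auxiliary systems are the cases $S=[n]\setminus i$. Thus $\tau^i$ is by definition an elastic killing time for the auxiliary system. What needs proof is that $\tau_S^i=\Phi^i(\tau_S)$ for $i\in S$, and this comes down to comparing two individuals at a time. Every stochastic equation is solved from time zero, so nothing is restarted or concatenated. Simultaneous or infinite infection times need no separate treatment.

\subsection{Related literature}

The model, its auxiliary systems, and the results reproved here are due to \cite{FS22}. We know of no other proof of well-posedness; the study of the mean-field limit in \cite{FS26} quotes the construction from \cite{FS22}. Restarting at each killing time is also the method used for related contagion models in \cite[Section 3]{HS} and \cite{ZW}. Induction over subsets of living particles appears in \cite{JS}, for a different moving boundary problem with forward-backward interactions.

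The use of exponential thresholds for infection goes back to Sellke \cite{Sellke}. The idea closest to \eqref{eq:recursion} is the cavity principle for epidemics on networks: preventing an individual from transmitting does not change that individual's own fate. See Karrer and Newman \cite{KN} and Wilkinson, Ball and Sharkey \cite[Section 2.1]{WBS}. Those works use the principle to compute or bound probabilities for an epidemic that is already defined, whereas we use it as the definition.

Uniqueness by way of a first time of disagreement is a standard argument for causal feedback systems; see, for example, \cite{ML}. Our treatment of a single particle follows the classical theory of Skorokhod \cite{Skorokhod} and McKean \cite{McKean}. We include the details because the front is random.

\subsection{Overview of the rest of the paper}

Section \ref{sect:results} states the assumptions and results. Well-posedness is proved in Section \ref{sect:wellposed}, using only textbook stochastic calculus. As an application, Section \ref{sect:martingale} recovers the martingale property in \cite[Theorem 2.5]{FS22}. We do not revisit the Lamperti transformation of \cite[Theorem 2.4]{FS22}, which plays no part in well-posedness.

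\section{The particle system and its properties}\label{sect:results}

We work under the hypotheses of \cite{FS22}, leaving the dependence on $n$ out of the notation.

\begin{assump}[Structural conditions]\label{assump:coeff}
The coefficients are jointly measurable, and the following hold for $t$ in any bounded interval.
\begin{itemize}
\item The drift $b(t,x_0,x)$ is uniformly Lipschitz in $x$, and $|b|\le c(1+|x_0|+|x|)$ for a constant $c$.
\item The volatility $\sigma(t,x_0,x)$ is uniformly Lipschitz in $(t,x)$, bounded, and non-degenerate (we only use that it never vanishes).
\item The rate $\gamma(t,x)\ge0$ is continuous.
\item The kernel $\varrho$ is a right-continuous probability density supported on $[0,\bar d]$.
\end{itemize}
\end{assump}

\begin{assump}[Underlying inputs]\label{assump:inputs}
The inputs are starting points $X_0^i\ge a_0$, Brownian motions $B^i$, and standard exponential variables $\chi^{i,k}$, for $i,k\in[n]$, all mutually independent.
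\end{assump}

For $S\subseteq[n]$, let $\G_t^S:=\sigma(X_0^j,B_s^j,\chi^{j,k}:j\in S,\,k\in[n],\,s\le t)$. The full and reduced-information filtrations of \cite{FS22} are
\[
\F_t:=\G_t^{[n]}
\qquad\text{and}\qquad
\hat\F_t^{i}:=\G_t^{[n]\setminus i}\vee\sigma(X_0^i,B_s^i:s\le t).
\]
Filtrations are augmented by the null sets, identities hold almost surely, and $\inf\emptyset=\infty$. Stopping times and adaptedness refer to $\F$ unless we say otherwise. The local time of a continuous semimartingale $X$ along a curve $A$ is
\begin{equation}\label{eq:localtime}
\ell_t=\lim_{\varepsilon\searrow0}\frac1\varepsilon\int_0^t\one_{[A_s,A_s+\varepsilon)}(X_s)\di\langle X\rangle_s .
\end{equation}
The next definition covers both the true and the auxiliary systems.

\begin{defn}[System with susceptible set $S$]\label{defn:system}
Let $\mathbf X=(X^1,\ldots,X^n)$ be an adapted process in $(\R\cup\{\dagger\})^n$. Put $\tau^i=\inf\{t\ge0:X_t^i=\dagger\}$, and let $I$, $A$, $C$ be given by \eqref{eq:IAC} with $\theta=\tau$. We call $\mathbf X$ an \emph{$S$-system} if the following hold for every $i$.
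\begin{enumerate}[(i)]
\item We have $X^i=\dagger$ on $[\tau^i,\infty)$. On $[0,\tau^i)$, the process $X^i$ is continuous, $X^i\ge A$, and
\begin{equation}\label{eq:system}
X_t^i=X_0^i+\int_0^t b(s,X_0^i,X_s^i)\di s+\int_0^t\sigma(s,X_0^i,X_s^i)\di B_s^i+\tfrac12\ell_t^i,
\end{equation}
where $\ell^i$ is the local time of $X^i$ along $A$ and is flat off $\{t:X_t^i=A_t\}$.
\item If $i\notin S$, then $\tau^i=\infty$. If $i\in S$, then
\begin{equation}\label{eq:clock}
\tau^i=\inf\Bigl\{t\ge0:\int_0^{t\wedge\tau^i}\one_{\{nI_s=k-1\}}\gamma(s,C_s)\di\ell_s^i\ge\chi^{i,k}\ \text{ for some }k\in[n]\Bigr\}.
\end{equation}
\end{enumerate}
\end{defn}

\begin{thm}[Well-posed particle system]\label{thm:main}
Under Assumptions \ref{assump:coeff} and \ref{assump:inputs}, an $S$-system exists for every $S\subseteq[n]$ and is unique up to indistinguishability. Let $\mathbf X$ be the $[n]$-system, with infection times $\tau^i$. Let $\hat{\mathbf X}^{(-i)}$ be the $([n]\setminus i)$-system, let $\hat C^{(-i)}$ be its index of contagiousness, and let $\hat\ell^{i}$ be the local time of its fully reflected particle $i$ along its front.
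\begin{enumerate}[(a)]
\item The system $\hat{\mathbf X}^{(-i)}$ is $\hat\F^i$-adapted, and its front and its particles $j\ne i$ are $\G^{[n]\setminus i}$-adapted. On $[0,\tau^i)$, it has the same particles, local times, front and contagiousness as $\mathbf X$.
\item For all $t\ge0$,
\begin{equation}\label{eq:law}
\Prob(\tau^i\le t\mid\hat\F_t^i)=\Prob(\tau^i\le t\mid\hat\F_\infty^i)
=1-\exp\Bigl\{-\int_0^t\gamma(s,\hat C_s^{(-i)})\di\hat\ell_s^{i}\Bigr\}.
\end{equation}
\item The system $\mathbf X$ is a measurable function of the inputs. Given the laws of the starting points, its law is the same for all inputs satisfying Assumption \ref{assump:inputs}.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.3]{FS22}, and is proved in Section \ref{sect:wellposed}.

\begin{rmk}[Agreement with the original process]
Rule \eqref{eq:clock} says that, while exactly $k-1$ individuals have been infected, particle $i$ accumulates exposure towards a fresh threshold $\chi^{i,k}$. This is the rule implemented in \cite[Appendix A]{FS22}. By uniqueness, our true and auxiliary systems are therefore indistinguishable from the ones built there.
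\end{rmk}

\begin{thm}[Martingale property]\label{thm:martingale}
For the $[n]$-system, set
\[
V_t:=\frac1n\sum_{i=1}^n\int_0^t\one_{\{s<\tau^i\}}\gamma(s,C_s)\di\ell_s^i,
\qquad
\bar\F_t:=\sigma\bigl(X_0^j,B_s^j,\one_{\{\tau^j\le s\}}:j\in[n],\,s\le t\bigr).
\]
Then $I-V$ is an $\bar\F$-martingale, and $\E[\sup_{t\ge0}|I_t-V_t|^2]\le4/n$.
\end{thm}

\section{Well-posedness of the particle system}\label{sect:wellposed}

We first define the maps $\Phi^i$ and record the one property of them that the recursion needs. We then show that \eqref{eq:recursion} gives their unique fixed point, and deduce Theorem \ref{thm:main}.

\subsection{A single particle in a prescribed epidemic}

A \emph{schedule} is a vector $\theta=(\theta^1,\ldots,\theta^n)$ of stopping times with values in $[0,\infty]$. Its front
\[
A_t(\theta)=a_0+\frac\alpha n\sum_{j=1}^n\int_0^{(t-\theta^j)^+}\varrho(r)\di r
\]
is adapted, bounded and absolutely continuous, with $A_0(\theta)=a_0$. Fix $i$ and write
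\[
Z_t(X):=X_0^i+\int_0^t b(s,X_0^i,X_s)\di s+\int_0^t\sigma(s,X_0^i,X_s)\di B_s^i .
\]
We look for continuous adapted processes $X$ and $K$, with $K$ non-decreasing from $0$, such that
\begin{equation}\label{eq:reflected}
X=Z(X)+K\ge A(\theta),\qquad K\text{ is flat off }\{t:X_t=A_t(\theta)\}.
\end{equation}

\begin{lemma}[Reflection off a given front]\label{lem:reflection}
Problem \eqref{eq:reflected} has a solution on $[0,\infty)$ which is adapted to the filtration generated by $(X_0^i,B^i,A(\theta))$, and $2K$ is the local time of $X$ along $A(\theta)$. For any stopping time $\zeta$, every solution on $[0,\zeta)$ coincides with this one there.
\end{lemma}

\begin{proof}
Write $A=A(\theta)$. Skorokhod's lemma \cite[Lemma VI.2.1]{RY} says that, for a continuous path $y$ with $y_0\ge0$, there is exactly one continuous $k$, non-decreasing from $0$, such that $y+k\ge0$ and $k$ is flat off $\{y+k=0\}$, namely $k_t=\sup_{s\le t}(-y_s)^+$. Taking $y=Z(X)-A$, we see that \eqref{eq:reflected} is equivalent to $K=X-Z(X)$ and
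\[
X=\Psi(X),\qquad\text{where}\quad\Psi_t(X):=Z_t(X)+\sup_{s\le t}\bigl(A_s-Z_s(X)\bigr)^+ .
\]
Let $\|Y\|_t:=\sup_{s\le t}|Y_s|\one_{\{s<\zeta\}}$. Since $\|\Psi(X)-\Psi(X')\|_t\le2\|Z(X)-Z(X')\|_t$, the Lipschitz conditions and the Cauchy--Schwarz and Doob inequalities give
\begin{equation}\label{eq:picard}
\E\|\Psi(X)-\Psi(X')\|_t^2\le c_T\int_0^t\E\|X-X'\|_s^2\di s,\qquad t\le T.
\end{equation}
Uniqueness on $[0,\zeta)$ follows from Gronwall's lemma, after stopping when $|X-X'|$ first reaches $1$.

For existence, iterate $X^{(p+1)}=\Psi(X^{(p)})$ from $X^{(0)}\equiv X_0^i$. Take $\zeta=\infty$ on $\{|X_0^i|\le m\}$ and $\zeta=0$ elsewhere. Then $\E\|X^{(1)}-X^{(0)}\|_T^2<\infty$, so \eqref{eq:picard} gives $\E\|X^{(p+1)}-X^{(p)}\|_T^2=O((c_TT)^p/p!)$. As $m$ and $T$ are arbitrary, the iterates converge locally uniformly, and the limit is a fixed point by \eqref{eq:picard}. It inherits the stated adaptedness from the iterates.

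Finally, $Y:=X-A\ge0$ is a continuous semimartingale with $\mathrm d\langle Y\rangle_t=\mathrm d\langle X\rangle_t=\sigma^2\di t$, so its local time $\ell$ at zero is the limit \eqref{eq:localtime}; see \cite[Corollary VI.1.9]{RY}. Tanaka's formula for $Y=Y^+$ gives
\[
\tfrac12\ell_t=\int_0^t\one_{\{Y_s=0\}}\di Y_s=K_t+\int_0^t\one_{\{Y_s=0\}}\bigl(b\di s+\sigma\di B_s^i-\mathrm dA_s\bigr).
\]
By the occupation time formula, $\int_0^t\one_{\{Y_s=0\}}\sigma^2\di s=0$, so the zero set of $Y$ is Lebesgue-null. Since $A$ is absolutely continuous, the last integral in the display vanishes, and $\ell=2K$.
\end{proof}

Denote this solution by $X^i(\theta)$ and its local time by $\ell^i(\theta)$. We define
\[
\begin{aligned}
H_t^{i,k}(\theta)&:=\int_0^t\one_{\{nI_s(\theta)=k-1\}}\gamma(s,C_s(\theta))\di\ell_s^i(\theta),\\
\Phi^i(\theta)&:=\inf\bigl\{t\ge0:H_t^{i,k}(\theta)\ge\chi^{i,k}\text{ for some }k\in[n]\bigr\}.
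\end{aligned}
\]
Each $H^{i,k}(\theta)$ is finite, because $\gamma$ is continuous and $0\le C(\theta)\le1$. It is also adapted, continuous and non-decreasing from $0$. Hence $\Phi^i(\theta)$ is a stopping time, with
\begin{equation}\label{eq:survival}
\{\Phi^i(\theta)>t\}=\bigcap_{k=1}^n\{H_t^{i,k}(\theta)<\chi^{i,k}\},\qquad t\ge0.
\end{equation}
We say that two schedules $\theta$ and $\eta$ \emph{agree before} $\zeta$ if $\theta^j\wedge\zeta=\eta^j\wedge\zeta$ for all $j$.

\begin{lemma}[Causality]\label{lem:causal}
Suppose that $\theta$ and $\eta$ agree before a stopping time $\zeta$. Then, for every $i$, they give the same processes $I,A,C,X^i,\ell^i$ on $[0,\zeta)$, and the times $\Phi^i(\theta)$ and $\Phi^i(\eta)$ are either equal or both strictly greater than $\zeta$.
\end{lemma}

\begin{proof}
The claim for $I,A,C$ follows from \eqref{eq:IAC}, and then the claim for $X^i,\ell^i$ follows from the uniqueness in Lemma \ref{lem:reflection}. Thus $H_t^{i,k}(\theta)=H_t^{i,k}(\eta)$ for $t<\zeta$ and, by continuity, for all finite $t\le\zeta$. If $\Phi^i(\theta)\ne\Phi^i(\eta)$, then \eqref{eq:survival} shows that the smaller of the two cannot be such a time $t$.
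\end{proof}

\subsection{The leave-one-out recursion}

Starting from $\tau_\emptyset=(\infty,\ldots,\infty)$, formula \eqref{eq:recursion} now defines a schedule $\tau_S$ for every $S\subseteq[n]$. The main step is to show that making an individual immune changes nothing before that individual would have been infected.

\begin{prop}[Consistency]\label{prop:consistency}
For $i\in S$, the schedules $\tau_S$ and $\tau_{S\setminus i}$ agree before $\tau_S^i$.
\end{prop}

\begin{proof}
We use induction on $|S|$. We must show that
\begin{equation}\label{eq:agree}
\tau_S^j\wedge\tau_S^i=\tau_{S\setminus i}^j\wedge\tau_S^i
\end{equation}
for all $j$. This is clear if $j=i$ or $j\notin S$. Otherwise, put $U=S\setminus\{i,j\}$ and
\[
u:=\Phi^i(\tau_U)=\tau^i_{S\setminus j},\qquad v:=\Phi^j(\tau_U)=\tau^j_{S\setminus i}.
\]
By the induction hypothesis, $\tau_{S\setminus j}$ agrees with $\tau_U$ before $u$, and $\tau_{S\setminus i}$ agrees with $\tau_U$ before $v$. Apply $\Phi^j$ to the first pair and $\Phi^i$ to the second. Lemma \ref{lem:causal} yields
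\begin{align}
\tau_S^j=v\quad&\text{or}\quad\tau_S^j\wedge v>u,\label{eq:first}\\
\tau_S^i=u\quad&\text{or}\quad\tau_S^i\wedge u>v.\label{eq:second}
\end{align}
If $\tau_S^j=v$, then \eqref{eq:agree} holds. If not, both $\tau_S^j$ and $v$ exceed $u$ by \eqref{eq:first}. Then \eqref{eq:second} forces $\tau_S^i=u$, and both sides of \eqref{eq:agree} equal $u$.
\end{proof}

\begin{prop}[Unique fixed point]\label{prop:fixed}
For every $S\subseteq[n]$, the schedule $\tau_S$ is the unique schedule $\theta$ with
\begin{equation}\label{eq:fixed}
\theta^i=\Phi^i(\theta)\quad\text{for }i\in S,\qquad\theta^i=\infty\quad\text{for }i\notin S.
\end{equation}
\end{prop}

\begin{proof}
Let $i\in S$. By Proposition \ref{prop:consistency} and Lemma \ref{lem:causal}, the times $\Phi^i(\tau_S)$ and $\Phi^i(\tau_{S\setminus i})$ are equal or both exceed $\tau_S^i$. The second of them is $\tau_S^i$, so they are equal, and $\tau_S$ satisfies \eqref{eq:fixed}.

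Given two solutions $\theta$ and $\eta$, let $\zeta:=\inf\{\theta^j\wedge\eta^j:j\in[n],\ \theta^j\ne\eta^j\}$. This is a stopping time, since $\{\theta^j\ne\eta^j\}\in\F_{\theta^j\wedge\eta^j}$, and the two schedules agree before it. By \eqref{eq:fixed} and Lemma \ref{lem:causal}, $\theta^j\ne\eta^j$ implies $\theta^j\wedge\eta^j>\zeta$. The finite set defining $\zeta$ therefore has no least element, so it is empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Existence and uniqueness]
By Lemma \ref{lem:reflection}, the adapted processes satisfying Definition \ref{defn:system}(i) are exactly those obtained from a schedule $\theta$ by sending each $X^i(\theta)$ to $\dagger$ at time $\theta^i$. (The infection times of any such process form a schedule, as $\{\tau^i\le t\}=\{X_t^i=\dagger\}$.) For this process, the infimum in \eqref{eq:clock} equals $\Phi^i(\theta)$ if $\Phi^i(\theta)\le\theta^i$, and is infinite otherwise. Hence Definition \ref{defn:system}(ii) is equivalent to \eqref{eq:fixed}. By Proposition \ref{prop:fixed}, there is exactly one $S$-system, and its schedule is $\tau_S$.
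\end{proof}

\begin{proof}[Proof of (a)]
Suppose that $\theta$ consists of $\G^U$-stopping times. By Lemma \ref{lem:reflection}, the processes $X^j(\theta)$, $\ell^j(\theta)$ and $H^{j,k}(\theta)$ are adapted to $\G^U_t\vee\sigma(X_0^j,B^j_s:s\le t)$. By \eqref{eq:survival}, $\Phi^j(\theta)$ is then a $\G^{U\cup\{j\}}$-stopping time. Induction in \eqref{eq:recursion} shows that $\tau_S$ consists of $\G^S$-stopping times, and the case $S=[n]\setminus i$ gives the adaptedness claims. The agreement on $[0,\tau^i)$ follows from Proposition \ref{prop:consistency} and Lemma \ref{lem:causal}.
\end{proof}

\begin{proof}[Proof of (b)]
Put $\hat\tau=\tau_{[n]\setminus i}$, so that $\tau^i=\Phi^i(\hat\tau)$ by definition. The processes $H^{i,k}(\hat\tau)$ are $\hat\F^i$-adapted, while $\chi^{i,1},\ldots,\chi^{i,n}$ are independent of each other and of $\hat\F_\infty^i$. Thus \eqref{eq:survival} gives
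\[
\Prob(\tau^i>t\mid\hat\F_\infty^i)=\prod_{k=1}^n\exp\{-H_t^{i,k}(\hat\tau)\}
=\exp\Bigl\{-\int_0^t\gamma(s,\hat C_s^{(-i)})\di\hat\ell_s^{i}\Bigr\},
\]
where we used $nI_s(\hat\tau)\in\{0,\ldots,n-1\}$. The right-hand side is $\hat\F_t^i$-measurable, so \eqref{eq:law} follows.
\end{proof}

\begin{proof}[Proof of (c)]
The laws of the starting points determine the joint law $\mu$ of the inputs. Let $F$ be the $[n]$-system on the canonical space of the inputs under $\mu$. If $\xi$ is a family of inputs with law $\mu$ on any probability space, then $F(\xi)$ is an $[n]$-system for $\xi$. Indeed, adaptedness and pathwise identities are preserved by composition with $\xi$. So are the It\^o integrals, which are limits in probability of Riemann sums because $\sigma$ is continuous in $(t,x)$. By uniqueness, $\mathbf X=F(\xi)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We did not need to exclude simultaneous infections, but their absence now follows, and it is used in the next section.

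\begin{prop}[Distinct infection times]\label{prop:distinct}
If $i\ne j$, then $\Prob(\tau^i=\tau^j<\infty)=0$.
\end{prop}

\begin{proof}
The schedules $\tau=\tau_{[n]}$ and $\hat\tau=\tau_{[n]\setminus i}$ agree before $\tau^i$. Hence $\tau^j=\Phi^j(\tau)$ and $\hat\tau^j=\Phi^j(\hat\tau)$ are equal or both exceed $\tau^i$, and so $\tau^i=\tau^j$ implies $\tau^i=\hat\tau^j$. But $\hat\tau^j$ is $\hat\F^i_\infty$-measurable and, by \eqref{eq:law}, the conditional law of $\tau^i$ given $\hat\F_\infty^i$ has no atoms in $[0,\infty)$.
\end{proof}

\section{Martingale property of the infected proportion}\label{sect:martingale}

Since \eqref{eq:law} holds conditionally on the whole auxiliary system, the martingale property takes a single computation. The restriction to $\{\tau^i>s\}$ below is the usual device from the theory of hazard processes, as in \cite[Lemma 5.1]{FS22}, and the final estimate follows \cite[Section 5.2]{FS22}.

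\begin{proof}[Proof of Theorem \ref{thm:martingale}]
Let $\Lambda_t^i$ be the integral in \eqref{eq:law}. By Theorem \ref{thm:main}(a), we have $I-V=\frac1n\sum_iM^i$, where
\[
M_t^i:=\one_{\{\tau^i\le t\}}-\int_0^t\one_{\{r<\tau^i\}}\gamma(r,C_r)\di\ell_r^i
=\one_{\{\tau^i\le t\}}-\int_0^t\one_{\{r<\tau^i\}}\di\Lambda_r^i .
\]
The first expression is $\bar\F$-adapted, by Lemma \ref{lem:reflection}. For $s\le t$, \eqref{eq:law} and Tonelli's theorem give
\[
\E\Bigl[\int_s^t\one_{\{r<\tau^i\}}\di\Lambda_r^i\Bigm|\hat\F_\infty^i\Bigr]
=\int_s^te^{-\Lambda_r^i}\di\Lambda_r^i
=e^{-\Lambda_s^i}-e^{-\Lambda_t^i}
=\Prob(s<\tau^i\le t\mid\hat\F_\infty^i).
\]
Thus $M^i$ is integrable and $\E[M_t^i-M_s^i\mid\hat\F_\infty^i]=0$.

On $\{\tau^i>s\}$, the generators of $\bar\F_s$ coincide with their counterparts for $\hat{\mathbf X}^{(-i)}$. Every $G\in\bar\F_s$ therefore coincides on this event with some $\hat G\in\hat\F_\infty^i$. Since $M_t^i-M_s^i$ vanishes off $\{\tau^i>s\}$,
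\[
\E[\one_G(M_t^i-M_s^i)]=\E[\one_{\hat G}(M_t^i-M_s^i)]=0 .
\]
Hence $I-V$ is a martingale. It starts from zero, has finite variation and, by Proposition \ref{prop:distinct}, has at most $n$ jumps, each of size $1/n$. Its quadratic variation is thus at most $1/n$, and Doob's inequality gives the stated bound.
\end{proof}

\end{document}
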